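# A short proof of the classification of principal 2-bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wockel proved that semi-strict principal 2-bundles for a strict Lie 2-group $\mathcal G$ are classified, up to Morita equivalence, by the non-abelian Čech cohomology $\check H(M,\mathcal G)$. We give a short, self-contained proof in the same generality. It constructs one comparison map $R$. Applied to the trivial bundle, $R$ shows that every cocycle comes from a bundle, without a calculation for any of the bundle axioms. Applied to two bundles with the same class, $R$ gives the Morita equivalence.

## 1. Introduction

### Known results

The theorem proved here is the main theorem of Wockel [W, Theorem 2.22]. It builds on the non-abelian cohomology of Dedecker, Giraud and Breen, and on Bartels' 2-bundles [Ba].

Several other treatments exist, some with different definitions of bundles and their equivalences.

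- Nikolaus and Waldorf [NW] prove that principal 2-bundles are equivalent to bundle gerbes, which they construct by 2-stackification and classify by cocycles.
- Waldorf [Wa] gives explicit extraction and reconstruction procedures, including connections, using anafunctors and "transition spans".
- The note [N] obtains the bundle of a cocycle by pulling back the universal 2-bundle of Roberts and Schreiber [RS].
- Sözer and Virelizier [SV, Appendix A] give a recent account of the topological case.
- Álvarez, Krishna and Ronchi [AKR] treat models of non-abelian gerbes simplicially.

### What is new

The contribution is the proof. It uses *frames*, which are systems of local sections together with transition arrows, and it rests on two observations.

1. A coboundary can be realised by changing the frame inside a fixed bundle. So we never need a functor between the bundles of two different cocycles.
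2. With their first index held fixed, the cocycle equations are coboundary equations. So every cocycle is locally the cocycle of a frame of the *trivial* bundle. The usual model $P_z$ of a cocycle $z$ therefore maps locally, and fully faithfully, to the trivial bundle. We construct this map before knowing that $P_z$ is a category, and $P_z$ inherits all its axioms through it.

The table shows what this removes from the direct proof.

| Task | In [W] | Here |
|---|---|---|
| Cocycle and coboundary identities | Pasting of natural transformations (2.14) | Expanding a product in two ways |
| Comparing $P_z$ with a given bundle | A first functor (2.18) | The map $R$ |
| Category and action axioms for $P_z$ | From the formulas (2.16) | Inherited through $R$ |
| Local triviality of $P_z$ | A second functor and a natural transformation (2.16) | An instance of $R$ |
| Cohomologous cocycles | A third functor and refinement functors (2.17) | A change of frame |
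| Transitivity of Morita equivalence | A separate lemma (2.21) | A consequence |

The proof uses no stackification, anafunctors, universal bundles, quotient manifolds or good covers. It quotes no result from the papers above.

Several ingredients are old. The model $P_z$ is Wockel's, up to the labelling of its arrows. Our *links* are a pointwise form of the gerbe attached to a 2-bundle ([W, Remark 2.26], [NW, §7.1]), and frames play the role of Waldorf's transition spans. The two expansions in §4 are Schreier's factor-set calculations, as used for gerbes in [Br] and [Mo]. What is new, to my knowledge, is the reduction of both existence and uniqueness to the single Lemma 3.

## 2. Definitions and statement

We use the definitions of [W]. Manifolds are Hausdorff and modelled on locally convex spaces. They need not be finite-dimensional or paracompact. Objects of a category are identified with their identity arrows.

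**The 2-group.** As in [W], a strict Lie 2-group $\mathcal G$ is given by a smooth crossed module $\beta\colon H\to G$, with action $(g,h)\mapsto{}^gh$. Its objects form the group $G$. Its arrows form the group $H\rtimes G$, in which $gh={}^gh\,g$. The arrow $hg$ goes from $g$ to $\beta(h)g$, and composition multiplies the $H$-components.

**Bundles.** A *$\mathcal G$-space* is a smooth category $P$ with a strict right action, given by a smooth functor $P\times\mathcal G\to P$. Here "smooth category" means that objects, arrows and composable pairs form manifolds and that the structure maps are smooth. We write actions by juxtaposition. Functoriality includes the interchange law
$$(f\circ f')(u\circ u')=fu\circ f'u'.$$
A *morphism* is a smooth, strictly equivariant functor.

A *bundle* (in full, a semi-strict principal $\mathcal G$-2-bundle) over $M$ is a $\mathcal G$-space $P$ with a smooth invariant functor $\pi\colon P\to M$ that is locally trivial. Here $M$ has only identity arrows. Local triviality means that $M$ is covered by open sets $U$ admitting morphisms over $U$,
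$$\Phi\colon P|_U\to U\times\mathcal G,\qquad \Psi\colon U\times\mathcal G\to P|_U,$$
and $G$-equivariant natural isomorphisms $\tau\colon\Psi\Phi\cong\mathrm{id}$ and $\Phi\Psi\cong\mathrm{id}$, smooth in both directions.

Bundles $P$ and $P'$ are *Morita equivalent* if there is a bundle $Q$ with morphisms $P\leftarrow Q\to P'$ over $M$.

**Cohomology.** A *cocycle* $z$ on an open cover $(U_i)$ consists of smooth maps $g_{ij}\colon U_{ij}\to G$ and $h_{ijk}\colon U_{ijk}\to H$ with $g_{ii}=1$, $h_{iij}=h_{ijj}=1$ and
$$g_{ik}=\beta(h_{ijk})\,g_{ij}g_{jk},\qquad h_{ikl}\,h_{ijk}=h_{ijl}\;{}^{g_{ij}}h_{jkl}.\tag{1}$$

Let $z$ and $z'$ be cocycles on the same cover. A *coboundary* from $z$ to $z'$ consists of smooth maps $\gamma_i\colon U_i\to G$ and $\eta_{ij}\colon U_{ij}\to H$ with $\eta_{ii}=1$ and
$$\gamma_i\,g'_{ij}=\beta(\eta_{ij})\,g_{ij}\gamma_j,\qquad \eta_{ik}\,h_{ijk}={}^{\gamma_i}h'_{ijk}\;\eta_{ij}\;{}^{g_{ij}}\eta_{jk}.\tag{2}$$
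These equations determine $z'$ from $z$, $\gamma$ and $\eta$.

Two cocycles are *cohomologous* if their restrictions to some common refinement are related by a coboundary. The set of classes is $\check H(M,\mathcal G)$.

> **Theorem.** For every strict Lie 2-group $\mathcal G$ and every manifold $M$, each bundle $P$ over $M$ has a class $\operatorname{cl}(P)\in\check H(M,\mathcal G)$. Every class occurs, and two bundles are Morita equivalent if and only if they have the same class.

## 3. Links

Let $p$ and $q$ be objects in the same fibre of a bundle $P$. In an ordinary principal bundle we would have $q=pg$ for some $g$. Here we replace this equation by an arrow.

A *link* $a\in L(p,q)$ is a pair $a=(g,f)$ with $g\in G$ and $f\colon q\to pg$. Its *degree* is $|a|=g$. Define a product $L(p,q)\times L(q,r)\to L(p,r)$ by
$$(g,f)(g',f')=(gg',\,fg'\circ f').\tag{3}$$
Degrees multiply, and the links $1=(1,p)$ are units. The product is associative, since both bracketings of a triple product give $(gg'g'',\,fg'g''\circ f'g''\circ f'')$.

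An element $h\in H$ is an arrow $1\to\beta(h)$ of $\mathcal G$. For every $p$ it gives a link $(\beta(h),ph)\in L(p,p)$, which we also denote by $h$. For a link $a=(g,f)$, the interchange law gives
$$f\beta(h)\circ qh=fh=pgh\circ f.$$
Since $gh={}^gh\,g$, this says
$$a\,h=(g\beta(h),\,fh)={}^{|a|}h\;a.\tag{4}$$
The first equality also shows that elements of $H$ multiply as links just as they do in $H$.

**Lemma 1.**

(a) *For $a,b\in L(p,q)$ there is a unique $h\in H$ with $b=ha$. If $p,q,a,b$ depend smoothly on a parameter, then so does $h$.*

(b) *Over a trivialising open set, one can choose a link in $L(p,q)$ depending smoothly on $p$ and $q$.*

*Proof.* Both claims can be checked in a trivialisation $\Phi=(\pi,\varphi)$. Being an equivalence, $\Phi$ is fully faithful. So for $q,r$ over a point $x$, each arrow $u\colon\varphi(q)\to\varphi(r)$ has a unique lift $q\to r$. By naturality this lift is $\tau_r\circ\Psi(x,u)\circ\tau_q^{-1}$, which is smooth in the data.

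It follows that $(g,f)\mapsto\varphi(f)$ is a bijection from $L(p,q)$ to the set of arrows of $\mathcal G$ with source $\varphi(q)$. Indeed, the target $\varphi(p)g$ of such an arrow determines $g$, and lifting then determines $f$. Both directions are smooth.

These arrows form the coset $\varphi(q)H$. By (4), the bijection commutes with right multiplication by $H$. Hence $b=ah'$ for a unique $h'$, which is smooth in the data. By (4) again, (a) holds with $h={}^{|a|}h'$.

For (b), take the link corresponding to the identity arrow of $\varphi(q)$. ∎

## 4. Frames

A *frame* of $P$ on an open cover $(U_i)$ consists of smooth sections $\sigma_i\colon U_i\to\operatorname{Ob}P$ and smooth links $a_{ij}\in L(\sigma_i,\sigma_j)$ over $U_{ij}$, with $a_{ii}=1$.

Frames exist: on a trivialising cover, take $\sigma_i(x)=\Psi_i(x,1)$ and use Lemma 1(b) for $i\ne j$. Frames restrict to refinements.

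By Lemma 1(a), a frame determines smooth maps $g_{ij}$ and $h_{ijk}$ through
$$g_{ij}=|a_{ij}|,\qquad a_{ik}=h_{ijk}\,a_{ij}a_{jk}.\tag{5}$$
These maps form a cocycle. The normalisation follows from $a_{ii}=1$, and taking degrees gives the first equation of (1). For the second, expand $a_{il}$ in two ways, using (4):
$$h_{ikl}h_{ijk}\;a_{ij}a_{jk}a_{kl}=a_{il}=h_{ijl}\,{}^{g_{ij}}h_{jkl}\;a_{ij}a_{jk}a_{kl}.$$
Now cancel by Lemma 1(a). We call a frame with cocycle $z$ a *$z$-frame*.

**Lemma 2.**

(a) *A morphism of bundles over $M$ takes $z$-frames to $z$-frames.*

(b) *Any two frames of $P$ have cohomologous cocycles.*

(c) *If $P$ has a $z$-frame with sections $\sigma_i$, and $(\gamma,\eta)$ is a coboundary from $z$ to $z'$, then $P$ has a $z'$-frame with sections $\sigma_i\gamma_i$.*

*Proof.* A morphism $F$ acts on links by $(g,f)\mapsto(g,Ff)$. This preserves degrees, products and the links $h$, which proves (a).

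For (b) and (c), consider two frames $(\sigma,a)$ and $(\sigma',a')$ on the same cover. Suppose that smooth links $c_i\in L(\sigma_i,\sigma_i')$ of degree $\gamma_i$ and smooth maps $\eta_{ij}\colon U_{ij}\to H$ satisfy
$$c_i\,a'_{ij}=\eta_{ij}\,a_{ij}\,c_j.\tag{6}$$
We claim that $(\gamma,\eta)$ is then a coboundary between their cocycles. Setting $i=j$ gives $\eta_{ii}=1$, and taking degrees gives the first equation of (2). The second follows by cancellation from
$$\eta_{ik}h_{ijk}\;a_{ij}a_{jk}c_k=c_i\,a'_{ik}=c_i\,h'_{ijk}\,a'_{ij}a'_{jk}={}^{\gamma_i}h'_{ijk}\,\eta_{ij}\,{}^{g_{ij}}\eta_{jk}\;a_{ij}a_{jk}c_k.$$

For (b), restrict both frames to a common trivialising refinement. Choose the $c_i$ by Lemma 1(b), and solve (6) for $\eta_{ij}$ by Lemma 1(a).

For (c), put $\sigma_i'=\sigma_i\gamma_i$ and $c_i=(\gamma_i,\mathrm{id})$. This link has inverse $(\gamma_i^{-1},\mathrm{id})$, so we can solve (6) for $a'_{ij}$. We get $a'_{ii}=1$ because $\eta_{ii}=1$. The cocycle of this new frame satisfies (2), so it equals $z'$. ∎

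## 5. The bundle of a cocycle

Let $z$ be a cocycle on $(U_i)$. Let $P_z$ have the manifolds of objects and arrows
$$\coprod_i U_i\times G\qquad\text{and}\qquad\coprod_{i,j}U_{ij}\times H\times G.$$
We write their elements as $[i,g]$ and $[i,j,h,g]$. We suppress the base point $x$, which no operation changes. Define source and target, identities, composition and action by
$$
\begin{aligned}
&[i,j,h,g]\colon\ [j,g]\to[i,\,\beta(h)g_{ij}g],\\
&\mathrm{id}_{[i,g]}=[i,i,1,g],\\
&[i,j,h,g']\circ[j,k,h',g]=[i,k,\;h\,{}^{g_{ij}}h'\,h_{ijk}^{-1},\;g]\qquad(g'=\beta(h')g_{jk}g),\\
&[i,g]\cdot g'=[i,gg'],\qquad [i,j,h,g]\cdot h'g'=[i,j,\;h\,{}^{g_{ij}g}h',\;gg'].
\end{aligned}\tag{7}
$$
The composable pairs form the manifold $\coprod U_{ijk}\times H\times H\times G$, and all the operations are smooth. We do not yet claim that they satisfy any axiom.

**Lemma 3.** *A $z$-frame $(\sigma,a)$ of a bundle $P$ defines a smooth map $R\colon P_z\to P$ over the base, with $R[i,g]=\sigma_ig$, that preserves all the operations (7). Moreover, for objects $p,q$ of $P_z$, each arrow $Rq\to Rp$ has a unique lift $q\to p$, and this lift is smooth in the data.*

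*Proof.* For a link $a=(|a|,f)$ and $g\in G$, write $a\langle g\rangle$ for the arrow $fg$. Equations (3) and (4) give
$$a\langle|b|g\rangle\circ b\langle g\rangle=(ab)\langle g\rangle,\qquad a\langle g\rangle\cdot h'g'=(a\,{}^gh')\langle gg'\rangle.\tag{8}$$
Define
$$R[i,j,h,g]=(h\,a_{ij})\langle g\rangle\colon\ \sigma_jg\to\sigma_i\,\beta(h)g_{ij}g.$$
This is smooth, and it preserves sources, targets, identities and the action on objects. By (4) and (5),
$$(h\,a_{ij})(h'a_{jk})=h\,{}^{g_{ij}}h'\,h_{ijk}^{-1}\;a_{ik},\qquad (h\,a_{ij})\,{}^gh'=h\,{}^{g_{ij}g}h'\;a_{ij}.$$
Together with (8), these identities say that $R$ preserves composition and the action on arrows.

Finally, let $f\colon\sigma_jg\to\sigma_ig'$ be an arrow of $P$. The arrow $[i,j,h,g]$ has target $[i,g']$ and image $f$ exactly when
$$h\,a_{ij}=(g'g^{-1},\,fg^{-1})\quad\text{in }L(\sigma_i,\sigma_j).$$
By Lemma 1(a), this equation has a unique solution $h$, which is smooth in the data. ∎

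**Lemma 4.** *For every cocycle $z$, the operations (7) make $P_z$ a bundle, and this bundle has a $z$-frame.*

*Proof.* Fix an index $m$, and work over $U_m$ with the cover $(U_m\cap U_i)_i$. The equations (1) with first index $m$ can be written as
$$g_{mi}\,g_{ij}=\beta(h_{mij}^{-1})\,g_{mj},\qquad h_{mik}^{-1}={}^{g_{mi}}h_{ijk}\;h_{mij}^{-1}\,h_{mjk}^{-1}.$$
They say that $\gamma_i=g_{mi}$, $\eta_{ij}=h_{mij}^{-1}$ is a coboundary from the trivial cocycle to $z|_{U_m}$.

The trivial bundle $U_m\times\mathcal G$ has the frame $\sigma_i=(x,1)$, $a_{ij}=1$, whose cocycle is trivial. By Lemma 2(c), it also has a $z|_{U_m}$-frame with sections $(x,g_{mi})$. Lemma 3 now gives a map
$$\Phi_m\colon P_z|_{U_m}\to U_m\times\mathcal G,\qquad[i,g]\mapsto(x,g_{mi}g),$$
which preserves all operations and has unique smooth lifting of arrows.

*Axioms.* Each axiom for a category with a strict action is an equation within one fibre, which lies over some $U_m$. The equation holds after applying $\Phi_m$, because $U_m\times\mathcal G$ is a $\mathcal G$-space.

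First consider the equations between objects, such as those for the source and target of a composite. Both sides have the same index $i$, and $\Phi_m$ is injective on objects with a given index. So these equations hold in $P_z$. The remaining axioms are then equations between parallel arrows, and they hold by uniqueness of lifts. Thus $P_z$ is a $\mathcal G$-space and $\Phi_m$ is a morphism. Lifting inverses shows that $P_z$ is a groupoid with smooth inversion.

*Local triviality.* The formula $\Psi_m(x,u)=[m,1]\cdot u$ defines a morphism $U_m\times\mathcal G\to P_z|_{U_m}$. Since $g_{mm}=1$, we have $\Phi_m\Psi_m=\mathrm{id}$. Let $\tau_p\colon\Psi_m\Phi_mp\to p$ be the lift of the identity of $\Phi_mp$. Its inverse is the lift in the opposite direction, and both are smooth in $p$. Uniqueness of lifts makes $\tau$ natural and equivariant. So $P_z$ is a bundle.

*The frame.* The sections $[i,1]$ and the links $(g_{ij},[i,j,1,1])$ form a frame of $P_z$. By the definition of $R$, each $\Phi_m$ takes it to the $z|_{U_m}$-frame above. By Lemma 2(a), its cocycle agrees with $z$ over every $U_m$, and so equals $z$. ∎

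## 6. Proof of the theorem

Let $\operatorname{cl}(P)$ be the class of the cocycle of any frame of $P$. It is well defined by Lemma 2(b). Morita equivalent bundles have the same class by Lemma 2(a). Every class occurs by Lemma 4.

Suppose that $\operatorname{cl}(P)=\operatorname{cl}(P')$. After refining, we have a $z$-frame of $P$, a $z'$-frame of $P'$ and a coboundary from $z$ to $z'$, all on one cover. By Lemma 2(c), $P$ also has a $z'$-frame. Lemmas 3 and 4 now give morphisms of bundles
$$P\longleftarrow P_{z'}\longrightarrow P'.$$
So $P$ and $P'$ are Morita equivalent. ∎

## 7. Remarks

**Equivalence relations.** We did not assume that Morita equivalence is transitive; this follows from the theorem. The lemmas also reprove that being cohomologous is an equivalence relation. If $z$ is cohomologous to both $z'$ and $z''$, then by Lemma 2(c) the bundle $P_z$ has frames whose cocycles refine $z'$ and $z''$. By Lemma 2(b), $z'$ is cohomologous to $z''$. Together with reflexivity, this gives symmetry and transitivity.

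**Coherence.** We used no coherence condition on the trivialisations of a given bundle. Those constructed in Lemma 4 satisfy $\Phi_m\tau=\mathrm{id}$ and $\tau\Psi_m=\mathrm{id}$. The theorem is therefore unchanged if trivialisations are required to be adjoint equivalences.

**A universal property.** Every arrow of $P_z$ has the form $[i,j,1,1]\cdot u$. So a morphism out of $P_z$ is determined by the image of the frame in Lemma 4. By Lemmas 2(a) and 3, morphisms $P_z\to P$ over $M$ correspond bijectively to $z$-frames of $P$.

**The topological case.** Replacing "smooth" by "continuous" throughout proves the same theorem for topological crossed modules over any topological space.
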